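\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Ball packings of graph associahedra]{Ball packings of symplectic toric manifolds associated with graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

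\begin{abstract}
We solve the symplectic ball packing problem, for any number of balls of any sizes, for all but finitely many of the toric manifolds defined by graph associahedra. The only obstructions are the Gromov width, one two-ball inequality and the volume. For two balls the same answer holds for every graph.
\end{abstract}
\maketitle

\section{Introduction}
A closed symplectic toric manifold of dimension $2n$ is encoded by its moment polytope, a Delzant polytope in $\R^n$ \cite{Delzant}. Many examples come from \emph{building sets}. These are collections $\cB$ of nonempty subsets of a finite set which contain the singletons and are closed under unions of intersecting pairs. If $\Delta_I$ denotes the simplex with vertices $e_i$, $i\in I$, then the \emph{nestohedron} $\sum_{I\in\cB}\Delta_I$ is a Delzant polytope in its affine span \cite{FS,Postnikov}.

Let $G$ be a simple graph with at least one edge. Call a nonempty set of vertices \emph{connected} if it induces a connected subgraph. The connected sets form a building set, whose nestohedron $P_G$ is the \emph{graph associahedron} \cite{CD}. We write $(M_G,\omega_G)$ for the associated toric manifold and $n$ for the dimension of $P_G$. Thus a connected $G$ has $n+1$ vertices. We need three numbers:
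\begin{itemize}
\item $\delta$ is the number of connected sets with at least two vertices;
\item $\lambda$ is the minimum, over the non-isolated vertices $i$, of the number of these sets that contain $i$;
\item $V=n!\vol(P_G)$.
\end{itemize}

Let $B(R)\subset\C^n$ be the closed ball $\{\pi|z|^2\le R\}$. The \emph{ball packing problem} asks for which $R_1,\dots,R_k$ the balls $B(R_i)$ admit disjoint symplectic embeddings into a given manifold. For $k=1$ this is the problem of computing the Gromov width. Choi and Hwang \cite{CH} proved that the Gromov width of $M_G$ is $\lambda$. Ito \cite{Ito} extended their formula to all smooth generalized permutohedra.

For several balls, Gromov \cite{Gromov} found the first obstruction beyond the volume. Dimension four is well understood, following McDuff--Polterovich \cite{MP} and Biran \cite{Biran}. In higher dimensions, Buse and Hind \cite{BH} showed that a closed rational symplectic manifold is fully filled by any sufficiently large number of equal balls. Siegel and Yao \cite{SY} conjectured that, for $n\ge3$, packings of a ball are governed by the volume and Gromov's two-ball inequality. This was recently proved in \cite{OpenAI}.

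In this paper we extend the theorem of Choi and Hwang from one ball to arbitrary finite collections of balls.

\begin{theorem}\label{thm:main}
Let $G$ be a simple graph with at least one edge, and let $R_1\ge\dots\ge R_k>0$. Assume that $k\le2$ or $n\ge1000$. Then $B(R_1),\dots,B(R_k)$ embed symplectically and disjointly into $(M_G,\omega_G)$ if and only if
\begin{equation}\label{eq:main}
R_1<\lambda,\qquad R_1+R_2<\delta,\qquad \sum_{i=1}^kR_i^n<V.
\end{equation}
The second condition is omitted when $k=1$.
\end{theorem}

The two-ball statement holds for the nestohedra of all connected building sets, with arbitrary positive weights. See Theorem~\ref{thm:nesto}, which also treats many balls for small $n$.

The proof uses the Hamiltonian comparison lemma of \cite{OpenAI}. In that paper the lemma is applied to fibrations over a curve of positive genus whose fibers contain the cross-sections of the balls. For $M_G$ we construct a fibration over a surface of genus one by cutting a coordinate disc into two halves. When $R_2$ is close to $\delta/2$, the cross-sections are too large for one half. The main new step, Proposition~\ref{prop:key}, deals with this. It leaves the outer part of each ball in place and sends only the inner part through the handle, with no loss of volume. A counting lemma for connected sets (Lemma~\ref{lem:count}) then shows that there is room for the outer parts.

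\begin{example}\label{ex:families}
The classical families of graphs with $n+1$ vertices have the following values.
\[
\begin{array}{c|cccc}
 &\text{complete graph}&\text{path}&\text{cycle}&\text{star}\\ \hline
\lambda&2^n-1&n&n(n+1)/2&2^{n-1}\\
\delta&2^{n+1}-n-2&n(n+1)/2&n^2&2^n-1
\end{array}
\]
For complete graphs, cycles and stars we have $\delta<2\lambda$, so the two-ball inequality is an additional obstruction. For paths with $n\ge3$ it is redundant. In fact, for the associahedron with $n\ge7$, any collection of balls with $R_i<n$ and $\sum R_i^n<V$ embeds; see Section~\ref{sec:connected}.
\end{example}

\begin{corollary}
Let $n\ge1000$ and $k\ge2$. The supremum of all $R$ such that $k$ copies of $B(R)$ embed disjointly into $M_G$ is
\[
\min\{\lambda,\ \delta/2,\ (V/k)^{1/n}\}.
\]
In particular, $k$ equal balls fill $M_G$ up to an arbitrarily small volume if and only if $k\ge V/\min\{\lambda,\delta/2\}^n$.
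\end{corollary}
\begin{proof}
Take all $R_i$ equal in \eqref{eq:main}.
\end{proof}

\begin{remark}
Some lower bound on $n$ is needed, because \eqref{eq:main} is not sufficient for $n=2$ and $k=3$ (Remark~\ref{rem:small}). The natural guess is that it is sufficient whenever $G$ is connected and $n\ge3$. We do not prove this in the range $3\le n<1000$, which contains finitely many connected graphs. The number $1000$ has not been optimized.
\end{remark}

\section{Constructions and obstructions}\label{sec:tools}
On $\C^n$ we use $p_j=\pi|z_j|^2$ and $\theta_j\in S^1=\R/\Z$, so that $\omega_0=\sum dp_j\wedge d\theta_j$. We put $|p|=\sum p_j$ and $x_+=\max(x,0)$. Maps and forms on compact sets are understood to extend smoothly to neighborhoods. Throughout, $\beta\colon\R\to[0,1]$ is a smooth nondecreasing function which equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$.

\subsection{Shaking a polytope}
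For an $n$-dimensional polytope $P\subset\R^n$, let $\T(P)=\operatorname{int}P\times T^n$ and $V(P)=n!\vol(P)$. The symplectic manifold $\T(P)$ depends only on $P$ up to translations and $GL(n,\Z)$. If $P$ is Delzant, it is an open subset of the toric manifold.

We say that $P$ \emph{packs} $(R_1,\dots,R_k)$ if, for every $\tau<1$, the balls $B(\tau R_i)$ embed disjointly into $\T(P)$. We write $P'\preceq P$ if $V(P')=V(P)$ and every compact subset of $\T(P')$ embeds symplectically into $\T(P)$. In that case $P$ packs whatever $P'$ packs.

We use two standard maps \cite{Traynor}, \cite[Section~3.1]{Schlenk}.
\begin{itemize}
\item For any $c,\eps>0$ there is an area-preserving embedding $\sigma=(\sigma_1,\sigma_2)$ of the disc $\{\pi|z|^2\le c\}$ into $\R_{>0}\times(0,1)$ with $\sigma_1(z)\le\pi|z|^2+\eps$.
\item Let $f$ be a smooth function of the $p_i$ with $i\ne j$. On $\{0<\theta_j<1\}$, the time-one flow of $\theta_jf$, with the appropriate sign, adds $f$ to $p_j$ and fixes $\theta_j$ and the other $p_i$. We call it the \emph{shear} by $f$.
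\end{itemize}

An $n$-dimensional polytope $\Omega\subset\R^n_{\ge0}$ is \emph{downward} if $p\in\Omega$ and $0\le\tilde p\le p$ imply $\tilde p\in\Omega$. Its \emph{$j$th axis} is the number $\max_\Omega p_j$. Its \emph{outer faces} are the facets not contained in coordinate hyperplanes. Let $X_\Omega$ be the interior of $\{z\in\C^n\mid p(z)\in\Omega\}$. Applying $\sigma$ in each coordinate embeds any compact subset of $X_\Omega$ into $\T(\Omega)$. In particular, $\Omega$ packs $(R)$ if all its axes are at least $R$.

Let $\eta=e_j-Ne_i$, where $i\ne j$ and $N\ge0$ is an integer. Let $\pi_\eta(x)=x-x_j\eta$, and define
\begin{equation}\label{eq:shake}
S_\eta P=\{\pi_\eta(x)+t\eta\mid t\ge0,\ x\in P,\ x+t\eta\in P\}.
\end{equation}
Thus each chord parallel to $\eta$ slides until it starts on $\{p_j=0\}$. This is the classical operation of \emph{shaking}; see \cite{CCG}. By \eqref{eq:shake}, $S_\eta P$ is a polytope containing $\pi_\eta(P)$. Also, $S_\eta$ is monotone and $S_\eta(P+P')\supset S_\eta P+S_\eta P'$, for polytopes of any dimension. Part (2) below is a symplectic counterpart of \cite[Corollary~2.3]{Ito}.

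\begin{lemma}\label{lem:shake}
Let $P\subset\R^n$ be an $n$-dimensional polytope.
\begin{enumerate}
\item $S_\eta P\preceq P$.
\item Suppose that $P$ contains a translate of $[0,c_je_j]$ for each $j<n$, and that $p_n(P)$ has length at least $c_n$. Then $S_{e_n}\cdots S_{e_1}P$ is downward, with axes at least $c_1,\dots,c_n$.
\item Suppose that $P$ is downward with axes $c_1,\dots,c_n$, and let $N\ge1$. Then $S_\eta P$ is downward and contains $P\cap\{p_j=0\}$. Its $j$th axis is at least $\min(c_j,c_i/N)$, and its $i$th axis is $\max_P(p_i+Np_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The volumes agree by Fubini's theorem. After a change of lattice basis, $\eta=e_j$. Write $P=\{f\le p_j\le f+\ell\}$ and $S_\eta P=\{0\le p_j\le\ell\}$, where $f$ and $\ell$ depend on the other coordinates. A compact subset of $\T(S_\eta P)$ lies in $\{p_j\le\ell-2\eps\}$ for some $\eps>0$. Apply $\sigma$ to $(p_j,\theta_j)$, and then shear by a smooth function lying strictly between $f$ and $f+\eps$.

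(2) The result of $S_{e_j}$ is closed under lowering $p_j$ to $0$. Later steps preserve this property and the range of $p_j$. Each step contains the projection of the previous one. So the $j$th segment survives until step $j$, and after $n-1$ steps the polytope contains the projection of $P$ to the last axis.

(3) Substituting $z=x-Nte_i$ in \eqref{eq:shake} gives
\[
S_\eta P=\{\pi_\eta(z)+te_j\mid z\ge0,\ t\ge0,\ z+te_j\in P,\ z+Nte_i\in P\}.
\]
The conditions persist when $t$ or a coordinate of $z$ is lowered, so $S_\eta P$ is downward. Taking $z=0$ bounds the $j$th axis. The other claims hold because $\pi_\eta(P)\subset S_\eta P$ and $p_i+Np_j$ vanishes on $\eta$.
\end{proof}

\subsection{Bundles over a surface with a handle}
Let $Q\subset\R^m$ be a downward polytope, and let $U=\{x\in\C^m\mid p(x)\in Q\}$. We regard functions on $Q$ as functions on $U$. Call a function $h$ on $Q$ \emph{good} if it is continuous and concave, has positive integral, and is positive on the outer faces.

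\begin{theorem}[{\cite[Lemma~2.1]{OpenAI}}]\label{thm:comparison}
If $h$ is good, there are a smooth function $K$ on $Q$ and a Hamiltonian diffeomorphism $\phi$ of $U$ such that
\[
(K-h)\circ\phi<K.
\]
Moreover, $\phi=\phi_1$ for a Hamiltonian isotopy $\phi_\tau$ of $U$ starting at the identity, with the following property. Near each outer face $\{b_\nu\cdot p=c_\nu\}$, uniformly in $\tau$, the generating Hamiltonians Poisson commute with $b_\nu\cdot p$.
\end{theorem}

Let $\Sigma$ be a compact connected oriented surface with boundary. A one-form $\alpha$ on $U\times\Sigma$ is \emph{toric} if it is a family of one-forms on $\Sigma$ depending smoothly on $p\in Q$. If in addition $d_\Sigma\alpha>0$, then $Y=(U\times\Sigma,\omega_0+d\alpha)$ is symplectic, because $(\omega_0+d\alpha)^{m+1}=(m+1)\,\omega_0^m\wedge d_\Sigma\alpha$. Its \emph{area function} is $a_Y(p)=\int_\Sigma d_\Sigma\alpha$.

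Suppose that $\alpha=u(p,v)\,dt$ on a collar $\cC=[-1,0]\times S^1$ of a boundary circle $\{v=0\}$, where $(v,t)$ are oriented coordinates. Put $T(p)=u(p,0)$. Then $\iota(x,v,t)=(x,u,t)$ embeds $U\times\cC$ symplectically into $(U\times\R\times S^1,\omega_0+du\wedge dt)$.

The next lemma says that a handle allows this collar to be prolonged. It is a relative version of the packing argument in \cite[Section~3]{OpenAI}. Handles were used earlier for symplectic embeddings by Guth \cite{Guth}.

\begin{lemma}\label{lem:collar}
Suppose that $\Sigma$ has positive genus. Let $b>0$ be a smooth function on $Q$ such that $a_Y-b>h$ for some good $h$. Then
\[
W=\{(x,u,t)\in U\times\R\times S^1\mid T-b\le u\le T\}
\]
has a symplectic embedding into $Y$ which agrees with $\iota^{-1}$ near $\{u=T\}$.
\end{lemma}
\begin{proof}
Choose a nonseparating annulus $\cA=[0,1]\times S^1$ in the interior of $\Sigma\setminus\cC$, again with oriented coordinates $(v,t)$. Let $\phi_\tau$ be an isotopy with the property in Theorem~\ref{thm:comparison}, and put $\Psi(x,v,t)=(\phi_{\beta(v)}(x),v,t)$ on $U\times\cA$. Then $\Psi^*\omega_0=\omega_0+d(\chi\,dv)$. Here $\chi$ is, up to sign, the pullback of the Hamiltonian of $\phi_{\beta(v)}$, and it vanishes near $v=0,1$.

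Consider smooth functions $b'>0$, $c$, $K$ on $Q$ with
\begin{equation}\label{eq:data}
b'+c<a_Y,\qquad (K-c)\circ\phi<K.
\end{equation}
We associate to them a one-form $\alpha'$ such that $\omega_0+d\alpha'$ is symplectic.

By the second inequality, there is a function $H(x,v)$ with $\partial_vH>0$ which equals $K-c+v$ near $v=0$ and $K\circ\phi^{-1}+v-1$ near $v=1$. We take it to be a combination of $1$, $K-c$ and $K\circ\phi^{-1}$ with coefficients depending only on $v$. Over $\cA$, set $\alpha'=\chi\,dv+(H\circ\Psi)\,dt$. Then
\[
\omega_0+d\alpha'=\Psi^*\bigl(\omega_0+d(H\,dt)\bigr)
\]
is symplectic. Near the two ends of $\cA$, the form $\alpha'$ equals the toric forms $(K-c+v)\,dt$ and $(K+v-1)\,dt$.

Over $\cC$, set $\alpha'=u'(p,v)\,dt$, where $\partial_vu'>0$, $u'=u$ near $v=0$, and $u'=T-b'$ at $v=-1$. Near the other boundary circles of $\Sigma$, set $\alpha'=\alpha$. The remaining part of $\Sigma$ is connected. By Stokes' theorem, any toric extension of $\alpha'$ gives it the area $a_Y-b'-c$, which is positive. Hence there is a toric extension with $d_\Sigma\alpha'>0$.

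Now join $\alpha$ to such a form in three stages.
\begin{enumerate}
\item Take $(b',c,K)=(a_Y/3,a_Y/3,0)$ and the constant isotopy. The resulting form is toric, and we join $\alpha$ to it linearly.
\item Keep these data and $H$, and use $\phi_{\tau\beta(v)}$ for $\tau\in[0,1]$, where $\phi_\tau$ is given by Theorem~\ref{thm:comparison} for $h$. Since $K=0$, condition \eqref{eq:data} persists.
\item Keep $\Psi$, and pass linearly to a form associated with $(b,c,K)$, where $h<c<a_Y-b$ and $K$ is given by Theorem~\ref{thm:comparison}. The conditions $\partial_vH>0$ and $d_\Sigma\alpha'>0$ are convex.
\end{enumerate}
This gives a piecewise smooth path of symplectic forms $\omega_\tau=\omega_0+d\alpha_\tau$, with $\alpha_\tau=\alpha$ near $U\times\partial\Sigma$.

Let $X_\nu$ be the Hamiltonian vector field of $b_\nu\cdot p$ on $U$. Near the corresponding outer face, $\alpha_\tau$ is invariant under $X_\nu$ and vanishes on it. So $X_\nu$ is also the Hamiltonian vector field of $b_\nu\cdot p$ for $\omega_\tau$. The Moser vector field of $\partial_\tau\alpha_\tau$ therefore preserves $b_\nu\cdot p$ near that face. It also vanishes near $U\times\partial\Sigma$. Its flow thus exists on $U\times\Sigma$, and identifies the final form with the initial one while fixing a neighborhood of $U\times\partial\Sigma$. For the final form, $(x,v,t)\mapsto(x,u',t)$ identifies $U\times\cC$ with $W$.
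\end{proof}

\subsection{Packing a downward polytope}
Let $n=m+1\ge2$, and write a downward polytope as
\[
\Omega=\{(p,s)\mid p\in D,\ 0\le s\le A(p)\},\qquad D=\{(p',q)\mid 0\le q\le\ell(p')\}\subset\R^m.
\]
Here $q=p_m$. The functions $A$ and $\ell$ are concave and piecewise linear. For $R_1\ge\dots\ge R_k$, put $g(p)=\sum_i(R_i-|p|)_+$.

\begin{proposition}\label{prop:key}
Suppose that the axes of $D$ are at least $R_1$ and that $\sum R_i^n\le V(\Omega)$. Suppose also that, for some $N\ge2$ and all $(p',q)\in D$,
\begin{equation}\label{eq:mirror}
A(p',q)\ge N(\ell-q),\qquad g(p',\ell/2)\le(N/2-1)\,\ell.
\end{equation}
Then $\Omega$ packs $(R_1,\dots,R_k)$.
\end{proposition}

\begin{proof}
We work in $\C^m\times\R\times S^1$ with coordinates $(x,s,t)$, where $X_\Omega$ contains the region $\{x\in X_D,\ 0<s<A\}$. Let $\rho_\vartheta$ be the rotation that adds $\vartheta$ to $\theta_m$. For any function $f(t)$, the map
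\begin{equation}\label{eq:twist}
(x,u,t)\longmapsto\bigl(\rho_{f(t)}x,\ u-f'(t)\,q(x),\ t\bigr)
\end{equation}
preserves the one-form $\sum p_j\,d\theta_j+s\,dt$. For $f=2t$ it gives global symplectic coordinates $(x,u,t)$ with $u=s+2q$, which we call \emph{twisted}. In these coordinates the region above is $\{x\in X_D,\ 2q<u<A+2q\}$.

Put $F=A-g+2q$, a concave piecewise linear function. By \eqref{eq:mirror}, we have $F\ge2\ell$ wherever $g=0$, in particular at $q=\ell$. We also have $F\ge2\ell$ at $q=\ell/2$, and hence for $\ell/2\le q\le\ell$.

Now replace every $R_i$ by $\tau R_i$, where $\tau<1$, and update $g$ and $F$. This increases $F$, strictly so on the new support of $g$. Consequently $\int_D(A-g)>0$, the support of $g$ avoids the outer faces of $D$, and the closure $O$ of $\{F<2\ell\}$ lies in $\supp g\cap\{q<\ell/2\}$. Consider, in twisted coordinates,
\[
Z=\{F(p)<u<F(p)+g(p)\}.
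\]
It contains disjoint layers of heights $(R_i-|p|)_+$. Using $\sigma$ in the last coordinate and then a shear, we can embed any compact subset of the interior of $B(R_i)$ into the $i$th layer. So it suffices to embed $Z$ into $X_\Omega$.

\smallskip\noindent\emph{Step 1: two concave functions.}
On $D_{1/2}=\{(p',q)\mid(p',2q)\in D\}$, define, suppressing $p'$,
\[
F_1(q)=\min\{F(q),F(2q)\},\qquad F_2(q)=\max_{q\le c\le\ell-q}\min\{F(c),F(c+q)\}.
\]
Both are concave and piecewise linear in $(p',q)$. For $F_2$ this holds because the allowed triples $(p',q,c)$ form a polytope. If $\{F\ge u\}=[q_-,q_+]$ for a fixed $p'$, then
\begin{equation}\label{eq:levels}
\{F_1\ge u\}=[q_-,\,q_+/2],\qquad\{F_2\ge u\}=[0,\,\min(q_+-q_-,\,q_+/2)],
\end{equation}
where the first interval may be empty. The two lengths add up to $q_+-q_-$. Since $\int_0^{\ell/2}8q\,dq=\int_0^\ell2q\,dq$, the concave function $h=F_1+F_2-8q$ satisfies
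\[
\int_{D_{1/2}}h=\int_D(A-g)>0.
\]
At a point outside $O$ we have $F\ge2\ell$ on $[q,\ell]$, so $h\ge4(\ell-2q)$ there.

Let $Q=(1-\eps_0)D_{1/2}$. On $Q$ we have $\ell-2q\ge\eps_0\ell(0)>0$. For small $\eps_0$, the set $O$ lies in $Q$ away from the outer faces, and $h$ is good on $Q$. Fix such an $\eps_0$, and then fix $\eps>0$ so that $h-6\eps$ is still good. Let $U$ be the preimage of $Q$ in $\C^m$.

From now on $\kappa>0$ is sufficiently small in terms of these choices. Choose a smooth function $L(p')$ with $\ell-6\kappa\le L\le\ell-5\kappa$, and put $u_1=2L+8\kappa<2\ell$. Then $q<L$ on $\supp g$, and $q+\kappa<L/2$ on $Q$. Choose smooth functions $\tilde F_i$ on $Q$ with
\begin{equation}\label{eq:smooth}
\max(u_1,F_i-2\eps)\le\tilde F_i\le\max(u_1,F_i-\eps),\qquad i=1,2.
\end{equation}

\smallskip\noindent\emph{Step 2: two half-discs.}
Take $r<1/2$ with $q\le rL$ on $Q$. Let $\sigma$ be defined on the disc of area $r$, with a sufficiently small error. In the polar coordinates $(q,\theta_m)$, put $j_1=(2\sigma_1,\sigma_2/2)$ and $j_2=(\frac12+\sigma_1,\sigma_2)$. The pairs $(j_1,-j_1)$ and $(\mathrm{id},j_2)$ are area-preserving embeddings of two disjoint closed discs into the open disc of area $1$. So some compactly supported Hamiltonian $\chi^0_\tau$ on that disc has a time-one map taking the first pair to the second.

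Let $\psi$ be the time-one map of $\chi_\tau(x)=L(p')\,\chi^0_\tau\bigl(z_m/\sqrt{L(p')}\bigr)$ on $\{L>0\}$. It preserves $p'$ and $\{q<L\}$, and acts on $z_m$ by the rescaled planar map. Put $E=\psi^{-1}|_U$ and $E_2=\psi\rho_{1/2}E$. For $x\in U$ we then have
\begin{align}
&0<\theta_m(Ex)<\tfrac12,&&0<q(Ex)\le2q(x)+\kappa,\label{eq:E}\\
&0<\theta_m(E_2x)<1,&&L/2<q(E_2x)\le L/2+q(x)+\kappa.\label{eq:E2}
\end{align}

\smallskip\noindent\emph{Step 3: a bundle over a surface of genus one.}
Choose smooth functions $\gamma_0,\dots,\gamma_3\ge0$ on $S^1$ with sum $2$, such that $\gamma_j$ has integral $1/2$ and is supported in a proper closed arc $I_j$. Choose functions $f_0,\dots,f_4$ on $\R$ with $f_4=2t$, with $f_{j+1}'-f_j'=\gamma_j$, and with $f_{j+1}-f_j\in\frac12\Z$ outside $I_j$. Then $f_0'=0$, and $2f_j$ induces a map $S^1\to S^1$ of degree $j$.

Remove the four slits $\{j+1\}\times I_j$ from $[0,5]\times S^1$. Let $\hat\Sigma$ be the double cover of the result which consists of the points $(v,t,\vartheta)$, $\vartheta\in S^1$, with $2\vartheta=2f_j(t)$ in $S^1$ when $v\in[j,j+1]$. The cover is nontrivial around each slit and trivial around both ends, so $\hat\Sigma$ has genus one. Its part over $[4,5]$ consists of a first cylinder $\{\vartheta=2t\}$ and a second cylinder $\{\vartheta=2t+\frac12\}$.

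Define a function $\hat u$ on $Q\times\hat\Sigma$ as follows. For $v\in[j,j+1]$ with $j\le3$, put
\[
\hat u=\kappa(v+1)+f_j'(t)L+\beta(v-j)\,\gamma_j(t)\,(L-2q-\kappa).
\]
On the $i$th cylinder, put
\[
\hat u=\kappa(v+1)+2L+\beta(v-4)\,(\tilde F_i-2L-6\kappa).
\]
This function is smooth away from the slits, and $\partial_v\hat u\ge\kappa$. In the original coordinates $(x,s,t)$, define
\[
\Phi(x,v,t,\vartheta)=\bigl(\rho_\vartheta Ex,\ \hat u-f_j'(t)\,q(Ex),\ t\bigr),\qquad x\in U,\ v\in[j,j+1].
\]
By \eqref{eq:twist}, $\Phi$ pulls the symplectic form back to $\omega_0+d(\hat u\,dt)$.

We check that $\Phi$ is injective. The image point determines $p'$, $t$ and $\bar q=q(Ex)$, and hence the increasing sequence $s_j=\kappa(j+1)+f_j'(t)(L-\bar q)$. By \eqref{eq:E}, we have $0<L-2q-\kappa\le L-\bar q$. Thus $s\in[s_j,s_{j+1})$ when $v\in[j,j+1)$ and $j\le3$, while $s\ge s_4$ on the cylinders. So $j$ is determined. Then $\vartheta$ is determined by \eqref{eq:E}, and finally so are $x$ and $v$.

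The part $v\le4$ of the image lies in $\{s>0,\ q<L,\ u\le2L+5\kappa\}$. In twisted coordinates, the two cylinders consist of the points $(Ex,u,t)$ and $(\rho_{1/2}Ex,u,t)$, where $2L+5\kappa\le u\le\tilde F_i(p(x))$ for $i=1$ and $i=2$ respectively.

Delete thin neighborhoods of the slits from $\hat\Sigma$ to get a compact surface $\Sigma$ of genus one. Let $Y=(U\times\Sigma,\omega_0+d(\hat u\,dt))$. If the neighborhoods are thin enough, then
\begin{equation}\label{eq:area}
a_Y\ge4(L-2q-\kappa)+(\tilde F_1-u_1)+(\tilde F_2-u_1).
\end{equation}

\smallskip\noindent\emph{Step 4: positioning the cylinders.}
We use twisted coordinates from now on. Compose $\Phi$ with the time-one map of the Hamiltonian $\beta\bigl((u-2L)/\kappa-6\bigr)\chi_\tau(x)$. This map preserves $p'$, $u$ and $\{q<L\}$. It is the identity for $u\le2L+6\kappa$ and equals $\psi\times\mathrm{id}$ for $u\ge2L+7\kappa$. Above the latter level, the two cylinders now consist of the points $(x,u,t)$ and $(E_2x,u,t)$.

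By \eqref{eq:smooth}, the part $u>u_1$ of the first cylinder lies in $\{u<F\}$. We arrange the same for the second cylinder by shearing it in the $q$ direction.

For $u\ge u_1$, let $C_i(p',u)=\{q\mid(p',q)\in Q,\ \tilde F_i(p',q)\ge u\}$. Suppose that $C_2$ is nonempty, with maximum $\hat q$. Call $w\in\R$ \emph{admissible} at $(p',u)$ if the interval
\[
J=[L/2+w,\ L/2+w+\hat q+\kappa]
\]
lies in $\{0<q<L,\ F>u\}$ and strictly to the right of $C_1$. The admissible values form a convex set. By compactness, they remain admissible at nearby $(p',u)$.

For $u=u_1$, the value $w=0$ is admissible, since $O\subset Q\subset\{q+\kappa<L/2\}$. For $u>u_1$, we have $F_2(\hat q)\ge u+\eps$, and so $F_2(\hat q+9\kappa)>u$ because $\kappa$ is small. Use the notation of \eqref{eq:levels}. Then $F>u$ on the interval $(q_+-\hat q-9\kappa,\ q_+)$. This interval lies to the right of $q_+/2$, while $C_1\subset[0,q_+/2]$. So the value of $w$ for which $J$ ends at $q_+-7\kappa<L$ is admissible.

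A partition of unity now gives a smooth function $w(p',u)$ which vanishes for $u\le u_1$ and is admissible wherever $C_2\ne\emptyset$. Shear the part $u\ge u_1$ of the second cylinder by $w$, which is possible by \eqref{eq:E2}. Its $q$-coordinate then lies in $J$, so it stays disjoint from the first cylinder. We have obtained a symplectic embedding of $Y$ with image in
\begin{equation}\label{eq:image}
\{q<L,\ u>2q\}\cap\bigl(\{u\le u_1\}\cup\{u<F\}\bigr).
\end{equation}
Since $u_1<2\ell\le A+2q$ and $F\le A+2q$, this image lies in $X_\Omega$.

\smallskip\noindent\emph{Step 5: embedding $Z$.}
Choose a smooth function $b$ on $Q$ with $(u_1-F)_+<b<(u_1-F)_++\eps$. Where $F<u_1$, we have $\tilde F_1=u_1$. Hence $\tilde F_1-(u_1-F)_+\ge F_1-2\eps$ everywhere, and \eqref{eq:area} gives
\[
a_Y-b\ge h-5\eps-20\kappa>h-6\eps.
\]
Apply Lemma~\ref{lem:collar} to the end of the first cylinder. It gives a symplectic embedding of $W=\{\tilde F_1-b\le u\le\tilde F_1\}$ into the image of $Y$, equal to the identity near $\{u=\tilde F_1\}$.

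The set $Z\cap\{u\le u_1\}$ lies over $\{F<u_1\}\subset Q$, where $\tilde F_1=u_1$. So it is contained in $W$. The set $Z\cap\{u>u_1\}$ lies in $X_\Omega$, because $q<L$ on $\supp g$, and it is disjoint from \eqref{eq:image}. The embedding of $W$ on the first set and the identity on the second therefore combine to a symplectic embedding of $Z$ into $X_\Omega$.
\end{proof}

We now express this result in terms of the axes alone.

\begin{proposition}\label{prop:axes}
Let $\Omega\subset\R^n$ be a downward polytope whose axes are all at least $R_1$, where $R_1\ge\dots\ge R_k$ and $\sum R_i^n\le V(\Omega)$. Then $\Omega$ packs $(R_1,\dots,R_k)$ in each of the following cases.
\begin{enumerate}
\item $k=2$, and some axis is at least $R_1+R_2$.
\item Three axes are at least $2R_1$.
\item $n\ge100$, one axis is at least $2R_1\frac{n-1}{n+2}$, and another is at least $2nR_1$.
\end{enumerate}
\end{proposition}
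\begin{proof}
(1) Let the first axis be the long one. The simplex $\Omega\cap\{|p|\le R_1\}$ packs $(R_1)$. The rest, $\Omega\cap\{|p|\ge R_1\}$, contains the segments $[R_1e_1,R_1e_j]$, and on it $|p|$ ranges over an interval of length at least $R_2$. By Lemma~\ref{lem:shake} in the basis $e_2-e_1,\dots,e_n-e_1,e_1$, it packs $(R_2)$.

For (2) and (3), rescale so that $R_1=1$. After shaking along $e_{n-1}-Ne_n$, the first inequality of \eqref{eq:mirror} holds. Indeed, by \eqref{eq:shake}, the shaken polytope contains $(p',q,N(\ell-q))$ whenever it contains $(p',\ell,0)$ and $0\le q\le\ell$.

(2) Let the last three axes be at least $2$. Shake along $e_{n-2}-2e_n$, and then along $e_{n-1}-2e_n$. By Lemma~\ref{lem:shake}(3), the axes are now at least $1,\dots,1,2,4$. Thus $\ell\ge2(1-|p'|)$ and $g(p',\ell/2)=0$. Proposition~\ref{prop:key} applies with $N=2$.

(3) Put $r=\frac{n-1}{n+2}$. Let $N$ be the largest integer for which some downward $\Omega'\preceq\Omega$ has axes at least $1,\dots,1,2r,2N$. It exists because the volume is fixed, and $N\ge n$. Shake $\Omega'$ along $e_j-2Ne_n$ for $j=1,\dots,n-2$, and then along $e_{n-1}-Ne_n$. These steps preserve the lower bounds on the axes. They also preserve the maximum of
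\[
\xi=2N(p_1+\dots+p_{n-2})+Np_{n-1}+p_n,
\]
and the final polytope contains $(\max\xi)e_n$. By the maximality of $N$, we get $\max\xi<2N+2$. Therefore
\[
\sum R_i^n\le V(\Omega)\le\frac{(2N+2)^n}{(2N)^{n-2}N}=4N\Bigl(1+\frac1N\Bigr)^n\le4eN.
\]

We verify the second inequality of \eqref{eq:mirror} for the final polytope. If $|p'|\ge1$, then $g=0$. Otherwise write $|p'|=1-t$, so that $\ell\ge2rt$. Since $R_i\le1$,
\[
(R_i-|p'|-\ell/2)_+\le t\,(R_i-r)_+.
\]
The maximum of $(R-r)/R^n$ is attained at $R=nr/(n-1)$, and it equals $(1+2/n)^n/(n+2)\le e^2/(n+2)$. Hence
\[
g(p',\ell/2)\le\frac{\ell}{2r}\cdot\frac{e^2}{n+2}\cdot4eN=\frac{2e^3}{n-1}N\ell<0.41\,N\ell\le(N/2-1)\,\ell,
\]
because $N\ge n\ge100$. Proposition~\ref{prop:key} applies.
\end{proof}

\subsection{Obstructions}
Besides the volume, we need only the following consequence of Gromov's argument. See \cite{MS,Lu} for the Gromov--Witten invariants involved.

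\begin{theorem}[Gromov \cite{Gromov}]\label{thm:gromov}
Suppose that the genus zero Gromov--Witten invariant of a closed symplectic manifold $(M,\omega)$, in a class $[C]\ne0$ and with $k$ point constraints, is nonzero. If $B(R_1),\dots,B(R_k)$ embed disjointly into $M$, then $\sum R_i<\int_C\omega$.
\end{theorem}

Indeed, choose an almost complex structure which is standard on slightly larger balls. There is a stable map in the class $[C]$ through their centers, and the monotonicity inequality bounds its area from below.

\section{Graph associahedra}
We first treat the nestohedra of connected building sets. Shaking replaces such a polytope by a downward polytope whose axes are determined by the sizes of the members of $\cB$. We then estimate these axes for connected graphs. Finally we pass to products.

\subsection{Nestohedra}
Let $\cB$ be a building set on $\{0,1,\dots,n\}$, $n\ge1$, which is \emph{connected}, meaning that it contains the whole set. Let $y_I>0$ for $I\in\cB$. We forget the coordinate with index $0$, so that $e_0=0$. Then $P=\sum_{I\in\cB}y_I\Delta_I\subset\R^n$ is a Delzant polytope, with toric manifold $(M,\omega)$. Put
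\[
a_j=\sum_{I\in\cB,\ |I|>j}y_I,\qquad\delta=a_1,\qquad V=V(P).
\]
Let $\lambda$ be the minimum, over nonempty proper subsets $S$ of the ground set, of the total weight of those $I$ that meet both $S$ and its complement. Clearly $\lambda\le\delta$. We use two known facts:
\begin{itemize}
\item the Gromov width of $M$ is $\lambda$;
\item $P$ contains a translate of $[0,\lambda e_j]$ for every $j$.
\end{itemize}
See \cite[Theorem~1.1 and its proof]{Ito}. For a connected graph with all weights $1$, they are \cite[Theorem~1.1 and Lemma~3.5]{CH}, after a relabeling of the vertices. In particular, $\lambda$ then agrees with the number in the introduction.

\begin{lemma}\label{lem:necessary}
If $B(R_1),\dots,B(R_k)$ embed disjointly into $M$, then \eqref{eq:main} holds.
\end{lemma}
\begin{proof}
The embeddings extend to slightly larger balls, which gives the first and third inequalities.

The normal fan of $P$ refines that of each $\Delta_I$. So the coordinate projections extend to toric morphisms $\pi_I\colon M\to\PP^{|I|-1}$, and $[\omega]$ is the sum of the pulled-back hyperplane classes with weights $y_I$. The morphism $M\to\PP^n$ is an isomorphism away from the coordinate subspaces of codimension two. A line avoiding these subspaces lifts to a curve $C\subset M$. On $C$, each $\pi_I$ with $|I|\ge2$ has degree one. Thus $\int_C\omega=\delta$.

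A holomorphic stable map in the class $[C]$ through two given points of $C$ projects onto the line, so it is $C$ itself. The normal bundle of $C$ is $\mathcal O(1)^{n-1}$, so $C$ is regular and the two-point invariant is $1$. Now apply Theorem~\ref{thm:gromov}.
\end{proof}

The proof of the next lemma is the shifting procedure of extremal set theory, applied to the simplices $\Delta_I$.

\begin{lemma}\label{lem:shift}
There is a downward polytope $\Omega\preceq P$ whose $j$th axis is at least $c_j=\max(\lambda,a_j)$ for every $j$.
\end{lemma}
\begin{proof}
Apply $S_{e_j-e_i}$ for all $0\le i<j\le n$ in lexicographic order, and call the result $\Omega$. By Lemma~\ref{lem:shake}(2), the steps with $i=0$ give a downward polytope with all axes at least $\lambda$. By Lemma~\ref{lem:shake}(3), the later steps preserve this.

The polytope $S_{e_j-e_i}\Delta_I$ contains $\Delta_{I'}$. Here $I'$ is obtained from $I$ by replacing $j$ with $i$ if $j\in I$ and $i\notin I$, and $I'=I$ otherwise. In lexicographic order these replacements turn $I$ into $\{0,\dots,|I|-1\}$. Since shaking is monotone and superadditive,
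\[
\Omega\supset\sum_{I\in\cB}y_I\Delta_{\{0,\dots,|I|-1\}}\ni a_je_j.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:nesto}
Let $R_1\ge\dots\ge R_k>0$, and assume one of the following.
\begin{enumerate}
\item $k\le2$.
\item $n\ge3$ and $2R_1<a_3$.
\item $n\ge1000$ and
\begin{equation}\label{eq:decay}
a_j\ge\Bigl(1-\frac{(j-1)(j+4)}{2(n+2)}\Bigr)\delta\qquad\text{for }1\le j\le n.
\end{equation}
\end{enumerate}
Then $B(R_1),\dots,B(R_k)$ embed disjointly into $M$ if and only if \eqref{eq:main} holds.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{lem:necessary}. For the converse, the inequalities on the $R_i$ are strict, so we may enlarge the $R_i$ slightly. It then suffices to show that the polytope $\Omega$ of Lemma~\ref{lem:shift} packs $(R_1,\dots,R_k)$. This is clear for $k=1$. Cases (1) and (2) follow from the corresponding cases of Proposition~\ref{prop:axes}.

In case (3), put $R=R_2$, so that $2R\le R_1+R\le\delta$. The simplex $\Omega\cap\{|p|\le R_1\}$ packs $(R_1)$. We show that $P'=\Omega\cap\{|p|\ge R_1\}$, which has $V(P')=V-R_1^n$, packs the other balls.

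The polytope $P'$ contains the segments $[c_je_1,c_je_j]$. By \eqref{eq:decay}, we have $a_3\ge\frac34\delta$. The point $(\delta-2R)e_1+Re_3$ is a convex combination of $\delta e_1$ and $\frac\delta2e_3$, and its coordinates add up to $\delta-R\ge R_1$. So $P'$ contains the segment from $\delta e_1$ to this point, which is a translate of $[0,R(e_3-2e_1)]$.

Take the lattice basis consisting of $e_j-e_1$ for $j\ne1,3$, then $e_3-2e_1$, and last $e_1$. The last coordinate in this basis is $|p|+p_3$. On $P'$ it takes the values $R_1$ and $2a_3$, and
\[
2a_3-R_1\ge\tfrac32\delta-(\delta-R)\ge2R.
\]
Lemma~\ref{lem:shake} gives a downward $\Omega'\preceq P'$ whose axes are at least $c_j$ (for $j\ne1,3$), $R$ and $2R$. We call the last of these the long axis. Note that $c_2\ge2R\frac{n-1}{n+2}$ by \eqref{eq:decay}.

Let $J$ be the largest integer with $(J-1)(J+4)\le(n+2)/2$. Then $21\le J\le n$ and $2n<4J(J+5)$. For $4\le j\le J$ we have $c_j\ge\frac34\delta\ge\frac32R$. Suppose that the long axis is at least $NR$ for an integer $N$. By Lemma~\ref{lem:shake}(3), one shaking makes it at least $\frac32NR$, while the axis corresponding to $c_j$ stays at least $R$ and the others are not shortened. Doing this for $j=4,\dots,J$ makes the long axis at least $N_{J-3}R$, where
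\[
N_0=2,\qquad N_{i+1}=\lfloor3N_i/2\rfloor.
\]
One computes $N_{18}=2398>4\cdot21\cdot26$. Since $N_{i+1}\ge\frac43N_i$, induction gives $N_{J-3}>4J(J+5)>2n$ for all $J\ge21$. Proposition~\ref{prop:axes}(3) now applies to $(R_2,\dots,R_k)$.
\end{proof}

\subsection{Connected graphs}\label{sec:connected}
Let $G$ be connected with $n+1$ vertices. Then $a_j$ is the number of connected sets with more than $j$ vertices.

\begin{lemma}\label{lem:count}
For $2\le j\le n$, we have $a_j\ge\bigl(1-\frac{j+1}{n+2}\bigr)a_{j-1}$. Consequently \eqref{eq:decay} holds.
\end{lemma}
\begin{proof}
There are $(n+1-j)(a_{j-1}-a_j)$ pairs $(I,v)$ in which $I$ is a connected set with $j$ vertices and $v\notin I$. For each pair, choose a shortest path from $v$ to $I$, and let $\tilde I$ be the union of $I$ and this path. It is a connected set with more than $j$ vertices. The pair $(\tilde I,v)$ determines $I$, which consists of the $j$ vertices of $\tilde I$ farthest from $v$ in $G$.

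Removing $v$ from $\tilde I$ leaves a connected set. Removing an interior vertex of the path does not, since that vertex is the only one in $\tilde I$ at its distance from $I$. So the subgraph induced by $\tilde I$ has at most $j+1$ non-cut vertices, and $v$ is one of them. Hence each $\tilde I$ arises from at most $j+1$ pairs, and
\[
(n+1-j)(a_{j-1}-a_j)\le(j+1)\,a_j.
\]
This is the first claim. It gives $a_{i-1}-a_i\le\frac{i+1}{n+2}\delta$, and summing over $2\le i\le j$ yields \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for connected $G$]
Combine cases (1) and (3) of Theorem~\ref{thm:nesto} with Lemma~\ref{lem:count}.
\end{proof}

For the path we have $\lambda=n$ and $a_3=\binom{n-1}2$, so $a_3\ge2\lambda$ when $n\ge7$. Theorem~\ref{thm:nesto}(2) then proves the last assertion of Example~\ref{ex:families}.

\subsection{Arbitrary graphs}
Isolated vertices only translate $P_G$, so we discard them. It remains to treat graphs with at least two components. Then $P_G$ is the product of the graph associahedra of the components. The number $\lambda$ is the minimum, and $\delta$ is the sum, of the corresponding numbers for the components. In particular $\delta\ge2\lambda$.

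\begin{proof}[Proof of Theorem~\ref{thm:main} for disconnected $G$]
The second condition in \eqref{eq:main} follows from the first. So necessity follows from \cite[Theorem~1.1]{CH} and the volume bound.

For sufficiency, apply Lemma~\ref{lem:shift} to each component and take the product. This gives a downward $\Omega\preceq P_G$ with all axes at least $\lambda$. If the indices $i$ and $j$ belong to different factors, then $\lambda(e_i+e_j)\in\Omega$. Shaking along $e_j-e_i$ makes the $i$th axis at least $2\lambda$. It keeps all axes at least $\lambda$, and it retains every point with $p_j=0$. Proposition~\ref{prop:axes}(1) now settles the case $k\le2$.

Let $n\ge1000$. If every factor has dimension at most $n-3$, there are three disjoint pairs $\{i,j\}$ as above. Shaking for each of them produces three axes that are at least $2\lambda$.

Otherwise one factor has dimension at least $n-2$. Another component then has at most three vertices, so $\lambda\le3$. The large component has a connected set of every size from $4$ to $n-1$, so it satisfies $a_3\ge n-4\ge2\lambda$. Again three axes are at least $2\lambda$. In both cases Proposition~\ref{prop:axes}(2) finishes the proof.
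\end{proof}

\begin{remark}\label{rem:small}
Let $G$ be the path with three vertices, so that $n=2$ and $(\lambda,\delta,V)=(2,3,7)$. Then $M_G$ is the blow-up of $\PP^2$ at two points, where a line has area $3$ and the exceptional curves have area $1$. The conic through these two points and three general points has area $4$, so Theorem~\ref{thm:gromov} gives $R_1+R_2+R_3<4$. Thus three copies of $B(7/5)$ satisfy \eqref{eq:main} but do not embed.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} does not extend to all nestohedra, however large the dimension. The product of a segment and a standard $(n-1)$-simplex is a nestohedron, with toric manifold $\PP^1\times\PP^{n-1}$ and $(\lambda,\delta,V)=(1,2,n)$. Exactly one rational curve of bidegree $(1,n-1)$ passes through $n+1$ general points, and it has area $n$. The manifold is homogeneous, so this count is a Gromov--Witten invariant. By Theorem~\ref{thm:gromov}, $n+1$ copies of $B\bigl(\frac n{n+1}\bigr)$ do not embed, although they satisfy \eqref{eq:main}.
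\end{remark}

\end{document}
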